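\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\g}{\mathfrak{g}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}\newcommand{\ol}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pro}[2]{\bigbreak\noindent{\bf#1\enspace}{\sl#2}\par\medskip}
\newcommand{\pr}{\noindent{\sl Proof.\quad}}
\newcommand{\qed}{\quad$\square$\medbreak}
\begin{document}\parskip2pt

\centerline{\LARGE\bf Complex structures and the nilpotency step}
\vspace{20pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We prove that a real nilpotent Lie algebra with a
complex structure has step at most $26/27$ of its dimension, so that each
coclass occurs in only finitely many dimensions. We also determine the largest
possible step in dimensions 10 and 12.\vspace{5pt}

\noindent AMS: 17B30, 17B70, 53C15.

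\subsection*{Introduction}

Let $\g$ be a real nilpotent Lie algebra (NLA) of dimension $2n$, with
descending central series $\g^0=\g$, $\g^i=[\g^{i-1},\g]$. Its {\sl step} is
the least $s$ for which $\g^s=0$, and we call $e=2n-s$ its {\sl coclass}. A
complex structure on $\g$ amounts to a splitting
$\g_c=\fa\oplus\ol\fa$ of the complexification in which $\fa$ is a subalgebra.
Let $s(2n)$ denote the largest step of a $2n$-dimensional NLA with a complex
structure. This number bounds the nilpotency class of the fundamental group of
any $2n$-dimensional nilmanifold with an invariant complex structure.

Salamon \cite{S} determined the 6-dimensional NLAs that admit a complex
structure. None of them is 5-step and exactly one is 4-step, so $s(6)=4$. In
dimension 8 the algebras with a non-nilpotent complex structure have been
listed \cite{LUV,LU}, but a list in all dimensions is out of reach. One can
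still ask which steps are excluded. Goze and Remm \cite{GR} ruled out coclass
1 for $n\ge2$, and Garc\'\i a Vergnolle and Remm \cite{GVR} ruled out coclass
2 for $n\ge4$. Millionshchikov \cite[Theorem 5.5]{M1} proved that
$\lfloor4n/3\rfloor\le s(2n)\le2n-2$, and proposed improving these estimates.
To our knowledge the best general upper bound so far is $s(2n)\le2n-3$ for
$n\ge4$; see \cite[\S2]{LUV}. It leaves open the possibility that some fixed
coclass occurs in infinitely many dimensions.

We show that the coclass must in fact grow linearly with the dimension:
\[s(2n)\le\tfrac{26}{27}\cdot2n\qquad\hbox{(Theorem 4.1).}\]
Together with Millionshchikov's examples, this fixes the order of growth of
$2n-s(2n)$. We also exclude coclass 3 for $n\ge5$, which gives
\[s(10)=6,\qquad s(12)=8\qquad\hbox{(Theorem 5.1).}\]
We do not expect the constant $26/27$ to be optimal, and we do not decide
whether $s(2n)=\lfloor4n/3\rfloor$ for all $n$.

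In \S1 we pass to the graded algebra of the descending central series. When
$e$ is small, most of its components have dimension 1. This is the setting of
the coclass theory of Shalev and Zelmanov \cite{SZ}, and our use of such
components is modelled on the two-step centralizers of \cite{CMN}. Narrow
naturally graded algebras are classified in \cite{M2}, and complex structures
on narrow algebras are studied in \cite{M3}. Here $\g$ need not be graded, and
no bound is placed on the individual components.

In \S2 a generic element of $\fa$ is used to introduce a second grading, the
weight. If the top component has weight at least 3, we find a linear form
whose Kirillov form has small rank. In \S3 we bound that rank from below by
counting zeros of polynomials. Weights 1 and 2 are handled in \S4 by means of
the complex structure. The last section depends only on \S1.

\subsection*{1. The associated graded algebra}

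Fix an NLA $\g$ of step $s\ge2$ with a complex structure. Set
$G_t=\g_c^{t-1}/\g_c^t$, and let $A_t$ be the image of $\fa\cap\g_c^{t-1}$ in
$G_t$. Then $G=\bigoplus G_t$ is a graded Lie algebra with a conjugation. It
is generated by $G_1$, and $A=\bigoplus A_t$ is a subalgebra of dimension $n$.
Put
\[d_t=\dim G_t,\qquad c_t=\dim G_t/A_t,\qquad h_i=\sum_{t\le i}(d_t-2c_t),\]
so that $e=\sum_{t=1}^s(d_t-1)$. We refer to the index $t$ as a {\sl level},
and call it {\sl full} if $A_t=G_t$.

For $Z$ of degree 1 we write $Zu$ in place of $[Z,u]$. A {\sl word}
$Z_1\cdots Z_k$ is the corresponding composition of operators.

The next lemma collects some elementary facts. Part (i) is the inequality
$\dim V_i\ge2\dim V_i^{1,0}$ of \cite[\S1]{S}, and versions of (ii) appear in
\cite{CG,M1}.

\pro{Lemma 1.1}{{\rm(i)} $h_i\ge0$ for all $i$, and $h_s=0$.

{\rm(ii)} Levels $1$ and $s$ are not full. If $t$ is full then
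$G_{t+1}=A_{t+1}+\ol A_{t+1}$.

{\rm(iii)} There are at least $s-n$ full levels. If $k$ is the first, then
$k-1\le e$.

{\rm(iv)} There exists a non-zero $x\in A_1$ such that $xG_t=G_{t+1}$ whenever
$d_{t+1}=1$.}

\pr The image of $\fa$ in $\g_c/\g_c^i$ has dimension
$\sum_{t\le i}(d_t-c_t)$, and together with its conjugate it spans that space.
This gives (i), and also $G_1=A_1+\ol A_1$, from which the last part of (ii)
follows. If level 1 were full then $A=G$. If level $s$ were full then
$h_{s-1}<0$.

The first part of (iii) follows from $n=\sum c_t$. The second follows from
$\sum_{t<k}d_t\ge2\sum_{t<k}c_t\ge2(k-1)$.

For $t<s$, the centralizer of $G_t$ in $G_1$ is a proper subspace stable under
conjugation, so it does not contain $A_1$. Any $x\in A_1$ outside these
finitely many subspaces satisfies (iv).\qed

\subsection*{2. Weighted algebras}

By a {\sl weighted algebra} we mean a finite-dimensional complex graded Lie
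algebra $E=\bigoplus_{t\ge1}E_t$, generated by $E_1=\langle x\rangle\oplus H$,
with a second grading in which $x$ has {\sl weight} 0 and $H$ has weight 1.
`Homogeneous' refers to both gradings. If $\dim E_t=1$, we may speak of the
weight of the level $t$. The level $t$ is {\sl thin} if
\[\dim E_t=1,\qquad HE_t=0,\qquad E_{t+1}\ne0.\]
In that case $E_{t+1}=xE_t$ has dimension 1 and the same weight as $E_t$.

\pro{Lemma 2.1}{There is a weighted algebra $G'$ with a homogeneous subalgebra
$A'\ni x$ such that $\dim G'_t=d_t$ and $\dim G'_t/A'_t=c_t$. Moreover, at most
$2e$ of the levels $1,\ldots,s$ are non-thin, and $\ad Y$ has rank at most
$2e$ for every $Y\in H$.}

\pr Take $x$ from Lemma 1.1(iv) and a complement $H$ to it in $G_1$. Let $F_w$
be the span of the iterated brackets of $x$ and elements of $H$ having at most
$w$ entries from $H$. Then $[F_w,F_{w'}]\subseteq F_{w+w'}$. Let $G'$ and $A'$
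be the graded algebras associated to the filtrations $F_w$ and $A\cap F_w$.

Suppose that $d_t=d_{t+1}=1$. As $G_{t+1}=xG_t$, the weight of $G'_{t+1}$ is
at most that of $G'_t$. Hence $HG'_t=0$, and $t$ is thin. It follows that the
rank of $Y\colon G'_t\to G'_{t+1}$ is at most $d_t+d_{t+1}-2$ for every $t<s$,
and that this number is positive if $t$ is non-thin. Finally,
$\sum_{t<s}(d_t+d_{t+1}-2)\le2e-1$, because $d_1\ge2$.\qed

A weighted algebra is {\sl reduced of height} $m$ if its centre has dimension
1 and equals $E_m$. Every non-zero element of $E_t$ is then sent to a non-zero
element of $E_m$ by some word in $x$ and elements of $H$.

Let $\phi$ be a non-zero homogeneous linear form of degree $m$ on any weighted
algebra $E$. We denote by $E(\phi)$ the quotient of $E$ by the largest ideal
in $\ker\phi$. This is a weighted algebra in which no non-zero central element
is killed by $\phi$, so it is reduced of height $m$. Thin levels $t<m$ of $E$
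remain thin in $E(\phi)$.

\pro{Lemma 2.2}{Let $E$ be reduced, and let $E_t$ have dimension $1$ and
weight $w$. Then only weights $\le w$ occur below level $t$, and only weights
$\ge w$ occur above it. If $E_{t'}$, $t'>t$, also has dimension $1$ and weight
$w$, then $t,\ldots,t'-1$ are thin.}

\pr Words do not decrease weight. Every non-zero element of lower degree is
sent to a generator of $E_t$ by some word, and all higher components are
spanned by words applied to $E_t$. Between $t$ and $t'$ only the weight $w$
can therefore occur, so $H$ acts as zero there.\qed

For a linear form $\phi$, let $\Omega_\phi(u,v)=\phi[u,v]$ be its Kirillov
form. If $\phi$ has degree $m$, set
\[\Pi=\Pi(\phi)=\{t:\phi[E_t,E_{m-t}]\ne0\}.\]
Clearly $|\Pi|\le\operatorname{rank}\Omega_\phi$. We say that $\phi$ is
{\sl invariant} if $\phi\circ x=0$, in which case
\begin{equation}\label{inv}\phi[xu,v]=-\phi[u,xv].\end{equation}

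\pro{Lemma 2.3}{Let $\phi\ne0$ be homogeneous and invariant, of degree $m$ and
weight $2$. Then there exist $Y,Y'\in H$ such that
$\phi[x^{t-1}Y,\,x^{m-t-1}Y']\ne0$ for $1\le t<m$.}

\pr The elements of degree $m-1$ and weight 1 form the space $x^{m-2}H$. Since
$\phi$ kills $xE_{m-1}$, it is non-zero on some $[Y,x^{m-2}Y']$. Now apply
(\ref{inv}).\qed

\pro{Lemma 2.4}{Let $E$ be reduced of height $s$, with $E_s$ of weight $r$,
and suppose that $\operatorname{rank}\ad Y\le\mu$ for all $Y\in H$. Let $l$ be
a non-thin level with $\dim E_l=1$, of weight $w\le r-2$. Then there is a
non-zero invariant homogeneous form $\phi$, of degree $l+1$ and weight $w+1$,
with $|\Pi(\phi)|\le2\mu$.}

\pr Since $l<s$ and $l$ is not thin, there is a non-zero $u\in HE_l$. Let
$\chi$ be a non-zero form of degree $s$, and choose a word $W$ with
$\chi(Wu)\ne0$. It contains $r-w-1\ge1$ letters from $H$, so $W=W'Yx^\lambda$
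with $Y\in H$. Put
\[\psi=\chi\circ W'Y,\qquad\phi=\psi\circ x^\lambda.\]
Then $\phi\ne0$ has degree $l+1$ and weight $w+1$. It is invariant because
$E_l$ has weight $w$.

The formula $\Omega_\psi(v,v')=\chi W'([Yv,v']+[v,Yv'])$ shows that
$\Omega_\psi$ has rank at most $2\mu$. The same bound holds when $\psi$ is
composed with the automorphism $\exp(\tau\ad x)$. As
$\psi\circ x^{\lambda+1}=0$,
\[\phi=\lim_{\tau\to\infty}\lambda!\,\tau^{-\lambda}\,\psi\circ\exp(\tau\ad x),\]
and the bound on the rank passes to the limit.\qed

\subsection*{3. Gaps and thin levels}

Let $E$ be reduced of height $m\ge2$, with $xE_{m-1}=0$. The non-zero forms of
degree $m$ are then invariant, and determine the set
$\Pi=\{t:[E_t,E_{m-t}]\ne0\}$, which contains 1 and $m-1$.

A {\sl gap} is a non-empty interval $t_1<t<t_2$ between consecutive elements
$t_1,t_2$ of $\Pi$. Given a gap, let $p=m-t_2$, and let $\gamma$ be the largest
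integer such that $t_2,\ldots,t_2+\gamma-1$ all belong to $\Pi$. A level $t$
in the gap is {\sl matched} if both $t$ and $t+p$ are thin.

\pro{Proposition 3.1}{The level $t_2-1$ is not thin, and the gap contains at
most $2\gamma$ matched levels.}

\pr We first show that $[E_i,E_t]=0$ whenever $i>p$ and $t>t_1$. If not, choose
a counterexample with $i+t$ maximal. If $i+t<m$ then $E_1[E_i,E_t]\ne0$, and
the Jacobi identity yields a counterexample with a larger sum. So $i+t=m$. But
then $t\in\Pi$ and $t_1<t<t_2$, which is impossible.

Consequently, for $v\in E_p$ the operator $\iota=\ad v$ commutes with every
word on the levels above $t_1$. Choose for $v$ an iterated bracket of $x$ and
elements of $H$ such that $\iota E_{t_2}\ne0$. Then $\iota E_t\ne0$ for
$t_1<t\le t_2$. Since $xE_{m-1}=0$, we have $v\ne x$, so
\[v=x^jD,\qquad\hbox{where $D\in H$, or $D=[Y,D_1]$ with $Y\in H$.}\]
If $[v,u]\ne0$ with $u\in E_{t_2}$, then (\ref{inv}) gives
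$[x^{j-i}D,x^iu]\ne0$ for $0\le i\le j$. Thus $\gamma\ge j+1$. Also,
$\iota xE_{t_2-1}\subseteq xE_{m-1}=0$. Hence $E_{t_2}\ne xE_{t_2-1}$, and
$t_2-1$ is not thin.

Next, if $t<t'$ are matched then
\begin{equation}\label{bij}
\iota\colon E_i\to E_{i+p}\quad\hbox{is bijective for }t\le i\le t'.
\end{equation}
Surjectivity follows by applying words to $\iota E_t=E_{t+p}$. For
injectivity, observe that any non-zero element of $E_i$ is sent by some word
to a generator of $E_{t'}$, on which $\iota$ is non-zero. By Lemma 2.2 and
(\ref{bij}), the matched levels of any one weight form an interval. So if
$t<t'$ lie in different maximal intervals of matched levels, their weights
differ, and
\begin{equation}\label{break}x^{t'-t}E_t=0.\end{equation}

{\sl Case $j=0$.} If $v\in H$, no level of the gap is thin. Otherwise
$v=[Y,D_1]$, and we claim that at most one level is matched. Suppose that
$t<t'$ are matched. Take $k\ge0$ maximal such that $Y^ku\ne0$ for some
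$u\in E_{t'-k}$. As $t$ and $t'$ are thin, $t'-k>t$ and $Y^{k+1}u=0$. The
commutator of $Y$ with $\ad D_1$ is $\iota$, which commutes with $Y$, so
\[Y^{k+1}[D_1,u]=(k+1)\,\iota Y^ku\ne0.\]
But $[D_1,u]\in\iota E_{t'-k-1}$ by (\ref{bij}), and $Y^{k+1}$ kills this space
by the choice of $k$. This proves the claim.

{\sl Case $j\ge1$.} Let $[a,b]$ be a maximal interval of matched levels. If
some matched level $t$ precedes $a$, let $a_0$ be the least integer with
$x^{a-a_0}E_{a_0}\ne0$; then $a_0>t$ by (\ref{break}). If some matched level
$t'$ follows $b$, let $b_0$ be the greatest integer with $x^{b_0-b}E_b\ne0$;
then $b_0<t'$. In the absence of such levels, take $a_0=a$ or $b_0=b$
respectively.

Choose $u\in E_{a_0}$ with $x^{a-a_0}u\ne0$, and write $u_i=x^{i-a_0}u$. Then
$u_{b_0}\ne0$, and by (\ref{bij}) there is a linear form $\epsilon$ with
$\epsilon(\iota u_{b_0})=1$. Define
\[\pi(i)=\epsilon\bigl(x^{b_0+j-i}[D,u_i]\bigr),\qquad a_0\le i\le b_0+j.\]
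Forming the difference $\pi(i)-\pi(i+1)$ replaces $D$ by $xD$ and lowers the
exponent by one. After $j$ such operations we obtain
$\epsilon(x^{b_0-i}\iota u_i)=1$. Thus $\pi$ is a polynomial of degree exactly
$j$, and has at most $j$ zeros. There are three sources of zeros.

(a) $\pi(i)=0$ for $a+j<i\le b$. Indeed, $i$ and $i+p-j-1$ are both thin. This
gives $[D,u_i]=0$ directly if $D\in H$, and otherwise by means of
$[D,u_i]=Y[D_1,u_i]-[D_1,Yu_i]$.

(b) If a matched level precedes $a$, then $\pi(i)=0$ for $a_0\le i<a_0+j$. For
$[D,u_i]$ has degree at most $a_0-1+p$, so by (\ref{bij}) the argument of
$\epsilon$ lies in
\[x^{b_0-a_0+1}E_{a_0-1+p}=\iota\,x^{b_0-a_0+1}E_{a_0-1}=0.\]

(c) If a matched level follows $b$, then $\pi(i)=0$ for $b_0<i\le b_0+j$, since
$u_i=0$.

If (b) and (c) both applied, then $a_0$ and the $j$ points in (c) would be
zeros. So there are at most two maximal intervals. If there are two, each has
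$j$ zeros of type (b) or (c), and these are distinct from those of type (a).
The range in (a) is then empty, and each interval has at most $j+1$ elements.
If there is only one, (a) shows that it has at most $2j+1$ elements. In either
event the total is at most $2j+2\le2\gamma$.\qed

We can now play Proposition 3.1 off against Lemma 2.4.

\pro{Theorem 3.2}{Let $E$ be reduced of height $s$, with $E_s$ of weight
$r\ge3$. Suppose that at most $\mu$ of the levels $1,\ldots,s$ are non-thin,
and that $\operatorname{rank}\ad Y\le\mu$ for all $Y\in H$. Then $s\le13\mu$.}

\pr Let $\nu(t)$ be the number of non-thin levels less than $t$, and let $N$ be
the least integer with $x^NH=0$. Weight 1 occurs in every degree up to $N$.

By Lemmas 2.4 and 2.3, a non-thin level $l$ of dimension 1 and weight 1
satisfies $l\le2\mu$. A thin level $t\le N$ has weight 1, and so does the first
non-thin level after it, whence $t<2\mu$. Therefore
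\begin{equation}\label{N}N\le2\mu+\nu(N+1)\le3\mu.\end{equation}

We claim that fewer than $N$ thin levels have weight $r-1$ or $r$. Let
$u\in E_{i_0}$ be a non-zero element of weight $r-1$ and of least degree. By
Lemma 2.2, the levels in question are all at least $i_0$. Let $\chi$ be a
non-zero form of degree $s$. Some word with exactly one letter $Y\in H$ sends
$u$ to a generator of $E_s$, so the function
\[i\longmapsto\chi\bigl(x^{s-1-i}\,Y\,x^{i-i_0}u\bigr),\qquad i_0\le i<s,\]
is not identically zero. Since $x^NH=0$, its $N$th differences vanish, and it
agrees with a polynomial of degree less than $N$. It is zero at each thin
level, and the claim follows.

Let $s'\ge1$ be the least integer such that no thin level $t\ge s'$ has weight
at most $r-2$. Set $\Phi(t)=t-3\nu(t)$, and let $l$ maximize $\Phi$ on
$[1,s']$. Counting separately the thin and non-thin levels from $s'$ onwards,
\[s\le s'+\nu(s+1)-\nu(s')+N\le\Phi(l)+3\mu+N.\]
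It remains to prove that $\Phi(l)+N\le10\mu$.

The function $\Phi$ increases by 1 after a thin level and decreases by 2 after
any other. So if $l>1$, then $l-1$ is thin and $l$ is not (when $l=s'$, this
uses the definition of $s'$). In that case $E_l$ has dimension 1, and its
weight is at most $r-2$ by Lemma 2.2. If $l\le N$, then either $l=1$ or $l$ has
weight 1. Thus $\Phi(l)\le l\le2\mu$, and (\ref{N}) finishes the proof.

Suppose that $l>N$. Take $\phi$ from Lemma 2.4, and apply Proposition 3.1 to
$E(\phi)$, which has height $l+1$. Consider a gap with $g$ levels, of which
$\nu'$ are non-thin in $E(\phi)$. If a thin level $t$ in the gap is not
matched, then $t\ne t_2-1$, and $t+p$ is a non-thin level in $[l+1-g,\,l-1]$.
There are at most $(g-1)/3$ of these, because $\Phi(l+1-g)\le\Phi(l)$. Hence
\[g\le2\gamma+\nu'+\tfrac13g,\qquad\hbox{that is,}\qquad
g\le3\gamma+\tfrac32\nu'.\]
The strings of $\gamma$ elements of $\Pi$ that follow different gaps are
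disjoint. Summing over all gaps gives
$l-|\Pi|\le3|\Pi|+\frac32\nu(l)$. As $|\Pi|\le2\mu$, we conclude that
$\Phi(l)\le8\mu-\frac32\nu(l)$. Since $N\le2\mu+\nu(l)$ by (\ref{N}), the
proof is complete.\qed

\subsection*{4. A bound for the step}

The hypothesis $r\ge3$ cannot be dropped from Theorem 3.2, as one sees from
the filiform algebra with basis $x,Y,xY,\ldots,x^{s-1}Y$ and no further
brackets. For small weights we use the subalgebra $A'$.

\pro{Theorem 4.1}{If an $s$-step NLA $\g$ admits a complex structure, then
\[s\le\tfrac{26}{27}\dim\g.\]
Equivalently, an NLA of coclass $e$ with a complex structure has dimension at
most $27e$.}

\pr We may assume that $s\ge2$, and must show that $s\le26e$. Take $G'$ and
$A'$ from Lemma 2.1. As level $s$ is not full, there is a non-zero homogeneous
form $\chi$ of degree $s$ that vanishes on $A'$. Let $r\ge1$ be its weight, and
put $E=G'(\chi)$. If $r\ge3$, Theorem 3.2 applies with $\mu=2e$ and gives the
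result.

Suppose that $r\le2$. The image $B$ of $A'$ in $E$ is a subalgebra containing
$x$. It satisfies $B_s=0$, and $B_t=E_t$ for each full level $t$. If
$u\in E_t$ is a non-zero element of weight $r$, then $x^{s-t}u\ne0$ because $E$
is reduced, and so $u\notin B$. Hence, if $m$ is the least degree in which
weight $r$ occurs, none of the levels $m,\ldots,s$ is full. In particular,
there are no full levels when $r=1$.

Now let $r=2$, and suppose that $k<m$ is the first full level. The form
$\phi=\chi\circ x^{s-m}$ is non-zero and invariant, has weight 2, and vanishes
on $B$. Moreover, $x^{t-1}H\subseteq B$ for all $t\ge k$. Lemma 2.3 with $t=k$
therefore forces $m-k<k$. By Lemma 1.1(iii), the number of full levels is at
most $m-k\le k-1\le e$.

In both cases Lemma 1.1(iii) gives $s-n\le e$. As $2n=s+e$, this means that
$s\le3e$.\qed

\subsection*{5. Coclass three}

Theorem 4.1 is weak in low dimensions, where it is better to argue directly
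with $G$ and $A$. We first recall Millionshchikov's examples \cite{M1} in the
form we need.

\medbreak\noindent{\sl Example.}\quad Take generators $u_t,v_t$ for odd
$t\le s$ and $w_t$ for even $t\le s$, where $t\ge1$, with
\[[u_a,v_b]=w_{a+b},\qquad[v_a,w_b]=u_{a+b},\qquad[w_a,u_b]=v_{a+b}.\]
Other brackets, and those of degree greater than $s$, are zero. For $s=8$ this
is an 8-step NLA of dimension 12. The elements $u_t-iv_t$, $w_2-iw_4$ and
$w_6-iw_8$ span a subalgebra $\fa$ that defines a complex structure. For
$s=6$, the same formulae define a complex structure on the 10-dimensional
algebra obtained by adding a direct summand $\R w_8$.

\pro{Theorem 5.1}{If an $s$-step NLA of dimension $2n\ge10$ admits a complex
structure, then $s\le2n-4$. Consequently, $s(10)=6$ and $s(12)=8$.}

\pr In view of the example, it suffices to derive a contradiction from $e\le3$
and $n\ge5$. These imply that $s\ge7$, and that there are at least
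$s-n=n-e\ge2$ full levels. Let $l\ge3$ be the last of them, and put $m=l+1$. By
Lemma 1.1(ii), $d_m\ge2$ and $2c_m\le d_m$. Thus $h_m\ge h_l>0$, so $m<s$. Fix
$x$ as in Lemma 1.1(iv). We shall use the following fact:
\begin{equation}\label{star}
\hbox{if $k$ and $m-k$ are full, then }x^{k-1}G_{m-k}\ne G_l.
\end{equation}
Indeed, a non-zero form $\phi$ of degree $m$ that kills $A_m\supseteq xG_l$
satisfies (\ref{inv}). If equality held in (\ref{star}), we would have
$\phi[G_1,G_l]=\phi[x^{k-1}G_1,G_{m-k}]\subseteq\phi(A_m)=0$, which is absurd.

If $d_1=2$, then $h_1=0$ and $d_2=1$, so level 2 is full. It follows that
$d_3=2$, as was observed in \cite{M1}. For otherwise a non-zero real $Y\in G_1$
commutes with $G_2$. The subalgebra of $A$ generated by $x$ and $G_2$ is then
normalized by both $x$ and $Y$. It is therefore an ideal, and contains $G_s$,
contrary to Lemma 1.1(ii).

Since $e\le3$, we conclude that $d_m=2$, that either
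\[\hbox{(I)}\quad d_1=3\qquad\hbox{or}\qquad\hbox{(II)}\quad d_1=d_3=2,\]
and that all other $d_t$ equal 1. In particular $A_{m+1}=0$.

In Case (I), the full levels form an interval $[k,l]$. Here $k\le3$, because
$h_1\le1$ and $h_{k-1}\ge0$. From (\ref{star}) we get $2\le m-k<k$, so $k=3$
and $m=5$. As $d_2=1$, the bracket on $G_1$ has a 1-dimensional kernel, which
is central in $G$. As $d_3=1$, we may complete it to a basis of $G_1$ by real
elements $X,Y$ with $YG_2=0$. Let $u_2=[X,Y]$, $u_3=Xu_2$ and $u_4=Xu_3$. The
Jacobi identity gives in turn
\[Yu_3=0,\quad Yu_4=-[u_2,u_3],\quad YYu_4=0,\quad YXu_4=2XYu_4.\]
Since $A_1+\ol A_1=G_1$, some element of $A_1$ acts as $X+\lambda Y$ with
$\lambda\notin\R$. As level 4 is full,
\[XXu_4+3\lambda XYu_4=(X+\lambda Y)^2u_4\in A_6=0.\]
The real vectors $XXu_4$ and $XYu_4$ therefore vanish. But they span $G_6$.

In Case (II), set $z=[x,\ol x]$, $y=xz$ and $v=\ol xy=-x\ol y$. Then $z,y\in A$
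and $\ol v=-v$. The space $G_4$ is spanned by $xy$, $\ol{xy}$ and $v$, and
\begin{equation}\label{id}\ol x(xy)=xv-[z,y].\end{equation}
If $m=4$ then $\ol y\in A$, so $v\in A$. By (\ref{id}), the elements $x(xy)$,
$\ol x(xy)$ and $xv$ lie in $A_5=0$. This is impossible, since they and their
conjugates span $G_5$. Thus $m\ge5$ and $d_4=1$.

If $xy\ne0$, then level 4 is full, and (\ref{id}) shows that level 5 is full
too. So $l\ge5$, and the levels $4,\ldots,l$ are all full and of dimension 1.
This contradicts (\ref{star}) with $k=2$.

Hence $xy=0$ and $G_4=\langle v\rangle$. Now $xv=[z,y]$ by (\ref{id}), which
gives $x^2v=0$. The space $G_5$ is spanned by $[z,y]$ and its conjugate. If
$d_5=1$, it is killed by $x$ and hence by $\ol x$, so that $G_6=0$. Therefore
$m=5$ and $l=4$, and $v\in A$. Finally, $G_7=x^2G_5$ is spanned by
\[x^2[z,\ol y]=-2[y,v]-[z,xv]\in A.\]
So level 7 is full, contrary to the choice of $l$.\qed

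The table summarizes the resulting values. The lower bounds for $2n\ge8$ come
from \cite{M1}.
\[\begin{array}{|c|c|l|}\hline
2n&s(2n)&\hbox{upper bound}\\\hline
4&2&\hbox{\cite{S}}\\
6&4&\hbox{\cite{S}}\\
8&5&\hbox{\cite{GR,GVR}}\\
10&6&\hbox{Theorem 5.1}\\
12&8&\hbox{Theorem 5.1}\\
\ge14&\lfloor4n/3\rfloor\le s(2n)\le\min\{2n-4,\ 52n/27\}&
\hbox{Theorems 4.1 and 5.1}\\\hline
\end{array}\]

\end{document}
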